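\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{The support of the Chow class of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

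\begin{abstract}
We study which Schubert coefficients of an arbitrary, not necessarily representable, matroid are nonzero. For a connected matroid of rank \(k\) we give a necessary and sufficient condition, with one inequality for each flat, whenever the \(k\)-th part of the shape is at least \(k^5\). In fixed rank this covers all but a vanishing proportion of the shapes. The proof rests on an extension of Gamas's criterion for symmetrized tensors from vector configurations to all matroids, which holds for every shape. Furthermore, we show that the Schubert coefficients of every connected matroid are log-concave under moving a box between any two rows.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Every matroid \(\M\) of rank \(k\) on \(n\) elements has a \emph{Chow class}
\[
 \Sc(\M)\ =\ \sum_\eta d_\eta(\M)\,\sigma_\eta
\]
in the Chow ring of the Grassmannian \(G(k,n)\), see \cite{FS}. If \(\M\) is represented by a point of \(G(k,n)\), this is the class of the closure of the torus orbit of that point. The integers \(d_\eta(\M)\) are the \emph{Schubert coefficients} of \(\M\). Berget and Fink \cite{BF} conjectured that they are always nonnegative, and this was recently proved by Larson and Stapledon \cite{LS}.

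The next question is which of them are positive. For a connected matroid \(\M\) this asks for the \emph{support}
\[
 \supp(\M)\ =\ \{\eta\vdash n-1 \mid d_{\eta^c}(\M)\neq 0\}\,,
\]
where \(\eta^c\) is the complement of \(\eta\) in the \(k\times(n-k)\) rectangle. The hook \([n-k,1^{k-1}]\) always belongs to the support, because its coefficient is the \(\beta\)-invariant \cite{Spe09}. Hamre \cite{Ham} computed the classes of sparse paving matroids. Hamre, Schr\"oter, Vecchi and Verkama \cite{HSVV} found a tableau formula for lattice path matroids. They deduced that a shape with \(k\) parts lies in the support of a snake matroid exactly when it dominates the row lengths of the snake \cite[Proposition~5.6]{HSVV}, and that one family of shapes lies in the support of all connected paving matroids \cite[Theorem~5.11]{HSVV}. They also asked for a description of the support of nested and lattice path matroids \cite[Problem~6.4]{HSVV}.

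For a complex matroid, nonvanishing can be tested on the tangent space of the orbit. In general there is no orbit, and the strict form of the positivity theorem in \cite{LS} has an ampleness hypothesis that forces all Schur numbers to be positive, so it does not single out individual shapes. Our main result (Theorem~\ref{thm:main}) is a criterion that applies to all connected matroids. We write \(\eta[r]=\eta_1+\dots+\eta_r\), and \(\kappa(\N)\) for the number of connected components of a matroid \(\N\).

\begin{theorem*}
Let \(\M\) be a connected matroid of rank \(k\geq2\) on \(n\) elements, and let \(\eta\vdash n-1\) have \(k\) parts with \(\eta_k\geq k^5\). Then \(\eta\in\supp(\M)\) if and only if
\[
 |F|+\kappa(\M/F)-1\ \leq\ \eta[\rank F]
\]
for every proper flat \(F\) of \(\M\).
\end{theorem*}

For fixed \(k\), the shapes with \(\eta_k<k^5\) make up a proportion \(O(1/n)\) of the partitions of \(n-1\) with at most \(k\) parts. For these shapes the inequalities remain necessary, but they are not always sufficient (Example~\ref{ex:K24}), and we do not determine the support there in general. We have not optimized the bound \(k^5\).

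The main tool is a family of numbers \(K^\M_{\lambda,m}\), indexed by a partition \(\lambda\) and a vector \(m\) of multiplicities on the ground set. They are Schur numbers of the augmented tautological classes of \cite{EHL}, and for a Boolean matroid they are the Kostka numbers. We determine their vanishing with no restriction on the shape (Theorem~\ref{thm:gamas}).

\begin{theorem*}
For any matroid \(\M\), the number \(K^\M_{\lambda,m}\) is positive if and only if the diagram of \(\lambda\) can be filled with \(m_e\) copies of each element \(e\) so that every column lists an independent set without repetition.
\end{theorem*}

For vectors in a complex vector space, this condition is Gamas's criterion for the nonvanishing of a symmetrized tensor \cite{Gam}, see also \cite{DdS}. As an application we remove the bound \(k^5\) for matroids with a free element (Corollary~\ref{cor:free}). Our third result (Theorem~\ref{thm:logconcave}) compares the coefficients of nearby shapes.

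\begin{theorem*}
Let \(\M\) be a connected matroid and let \(\gamma=\mathbf e_i-\mathbf e_j\). If \(\eta+\gamma\) and \(\eta-\gamma\) are partitions, then
\[
 d_{\eta^c}(\M)^2\ \geq\ d_{(\eta+\gamma)^c}(\M)\,d_{(\eta-\gamma)^c}(\M)\,.
\]
\end{theorem*}

All the Hodge theory that we use is due to Larson--Partida \cite{LP}, Larson--Stapledon \cite{LS} and Li \cite{Li}. The idea of reading off a support from its vertices by M-convexity follows Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS}. Log-concavity conditions on classes of irreducible subvarieties of Grassmannians were studied by Coskun and Ross \cite{CR}.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the background on polymatroids, tautological classes and Lorentzian polynomials. In Section~\ref{sec:kostka} we define the numbers \(K^\M_{\lambda,m}\) and determine their support. In Section~\ref{sec:support} we bound Schubert coefficients from below by these numbers and prove the main theorem. Section~\ref{sec:applications} contains applications and the log-concavity theorem, and Section~\ref{sec:open} lists open problems.

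\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Matroids and polymatroids}
We refer to \cite{Oxl} for matroid theory. Throughout, \(\M\) has rank \(k\) and ground set \(E\) of size \(n\). Each loop is a connected component, and the empty matroid has no components. A basis \(B\) \emph{spans} a flat \(F\) if \(|B\cap F|=\rank F\). A matroid \(\N\) on \(E\) is a \emph{quotient} of \(\M\) if every flat of \(\N\) is a flat of \(\M\). An example is \(\M/F\), with the elements of \(F\) added back as loops.

A \emph{polymatroid} is a monotone submodular function \(f\colon 2^E\to\NN\) with \(f(\emptyset)=0\). A vector \(m\in\NN^E\) is \emph{\(f\)-independent} if \(m(A)=\sum_{e\in A}m_e\) is at most \(f(A)\) for every \(A\subseteq E\). We identify sets with their indicator vectors.

\begin{theorem}[{Edmonds, see \cite[Theorem~44.6, Corollary~46.2c]{Sch}}]\label{thm:edmonds}
Let \(f_1,\dots,f_s\) be polymatroids on \(E\). A vector in \(\NN^E\) is \((f_1+\dots+f_s)\)-independent if and only if it is a sum of vectors in \(\NN^E\) of which the \(i\)-th is \(f_i\)-independent.
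\end{theorem}

A partition \(\lambda\) with transpose \(\lambda^t\) gives the polymatroid
\begin{equation}\label{eq:flambda}
 f_\lambda(A)\ =\ \lambda[\rank A]\ =\ \sum_j\min(\rank A,\lambda^t_j)\,.
\end{equation}
By Theorem~\ref{thm:edmonds}, a vector \(m\) with \(m(E)=|\lambda|\) is \(f_\lambda\)-independent if and only if it is a sum of independent sets of \(\M\) of sizes \(\lambda^t_1,\lambda^t_2,\dots\).

\subsection{The Chow class of a matroid}
We use the description of Schubert coefficients from \cite{BEST}. For a nonempty finite set \(D\), let \(X_D\) be the permutohedral variety, of dimension \(|D|-1\). Its Chow ring is the ring of continuous piecewise polynomials on the braid fan in \(\RR^D\), modulo the coordinate functions \(t_d\). We denote the degree map by \(\int_D\). Convex piecewise linear functions are nef. A nonnegative piecewise linear function that is invariant under translation by \((1,\dots,1)\) is a nonnegative combination of boundary divisors.

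A piecewise polynomial that involves only the coordinates in \(J\subseteq D\) is pulled back along the projection \(X_D\to X_J\). Its class therefore vanishes if its degree exceeds \(|J|-1\). The general fiber of this projection is the permutohedral variety of the set \(D/J\) obtained by identifying the elements of \(J\). The projection formula gives
\begin{equation}\label{eq:fiber}
 \int_D g\,h\ =\ \int_J g\ \cdot\int_{D/J} h\big|_{t_i=t_j\text{ for all }i,j\in J}
\end{equation}
for every class \(g\) of top degree on \(X_J\). In particular, if \(\tau\) is the maximum of a nonempty set of coordinates other than \(t_d\), then
\begin{equation}\label{eq:remove}
 \int_D \max(\tau-t_d,0)\,g\ =\ \int_{D\setminus d}g
\end{equation}
for every class \(g\) on \(X_{D\setminus d}\).

For \(t\in\RR^E\), let \(x^\M(t)\) be the multiset of the \(k\) weights of a basis of maximal \(t\)-weight. It is determined by the ranks of the sets \(\{e\mid t_e\geq a\}\) for \(a\in\RR\). We write
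\[
 s_\lambda(\M)\ =\ s_\lambda(x^\M(t))\qquad\text{and}\qquad e_i(\M)\ =\ s_{[1^i]}(\M)\,.
\]
These are the Schur classes and the Chern classes of the dual tautological subbundle class of \(\M\). If \(\M\) is connected and \(\eta\vdash n-1\), then
\begin{equation}\label{eq:degree}
 d_{\eta^c}(\M)\ =\ \int_E s_\eta(\M)\,,
\end{equation}
see \cite[Remark~9.15]{BF} and \cite[Section~1.1]{LS}. Both sides are zero if \(\eta\) does not fit into the rectangle. We need two more facts.
\begin{enumerate}
\item[(T1)] On the boundary divisor \(X_A\times X_{E\setminus A}\), the tautological class of \(\M\) restricts to the sum of those of \(\M|A\) and \(\M/A\), see \cite[Propositions~5.2 and~5.3]{BEST}.
\item[(T2)] After applying the Cremona involution, \(e_k(\M)\) is the Bergman class of the dual matroid \(\M^*\), see \cite[Theorem~7.6]{BEST}. The product of the Bergman classes of \(\M_1^*,\dots,\M_c^*\) is the Bergman class of the dual of the union \(\M_1\vee\dots\vee\M_c\), if this dual is loopless \cite{Spe08,Hampe}.
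\end{enumerate}

\subsection{Lorentzian polynomials}
We count the zero polynomial as Lorentzian. Suppose that \(\sum_\alpha c_\alpha u^\alpha/\alpha!\) is Lorentzian in the sense of \cite{BH}. Then the numbers \(c_\alpha\) are nonnegative and satisfy
\begin{equation}\label{eq:lc}
 c_\alpha^2\ \geq\ c_{\alpha+\mathbf e_i-\mathbf e_j}\,c_{\alpha-\mathbf e_i+\mathbf e_j}\,.
\end{equation}
Moreover, the set \(\{\alpha\mid c_\alpha\neq0\}\) is M-convex, and hence contains all lattice points of its convex hull \cite[Theorem~2.25, Proposition~4.4]{BH}.

By a \emph{matroid over \(D\)} we mean a matroid \(\N\) together with a map from its ground set to \(D\). A point \(t\in\RR^D\) then gives weights to the elements of \(\N\), so that \(x^\N(t)\) and the classes \(s_\lambda(\N)\) on \(X_D\) are defined.

\begin{theorem}[\cite{Li}]\label{thm:li}
Let \(Z\) be a smooth irreducible complex projective variety, possibly a point. Let \(\Gamma\) be one of the following classes on \(X_D\times Z\):
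\begin{enumerate}
\item[(i)] a product of Schur classes of matroids over \(D\);
\item[(ii)] the product \(\prod_{i,j}(x_i+y_j)\), where \(x=x^\N(t)\) for a matroid \(\N\) over \(D\), and the \(y_j\) are the Chern roots of a globally generated vector bundle on \(Z\).
\end{enumerate}
If \(\ell_1,\dots,\ell_s\) are nef divisor classes, each pulled back from \(X_D\) or from \(Z\), then
\[
 \sum_{\alpha\in\NN^s}\Big(\int_{X_D\times Z}\Gamma\,\ell^\alpha\Big)\frac{u^\alpha}{\alpha!}
\]
is Lorentzian. In particular, a class \(\Gamma\) of top degree has nonnegative degree.
\end{theorem}

In the language of \cite{Li}, the tautological class of a matroid over \(D\) is formally nef by \cite[Theorem~1.6]{Li}. Its external product with a nef bundle is formally nef by \cite[Proposition~3.4]{Li}. The statement above is \cite[Corollary~1.4]{Li} for these formal bundles.

\section{The Kostka numbers of a matroid}\label{sec:kostka}\noindent
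In this section \(\M\) is an arbitrary matroid. For \(m\in\NN^E\), let \(D(m)\) be the disjoint union of \(\{0\}\) and sets \(D_e\) of size \(m_e\), for \(e\in E\). On \(\RR^{D(m)}\) we consider the convex functions
\[
 w_e\ =\ \max\{t_d\mid d\in D_e\cup\{0\}\}\,.
\]

\begin{definition}
For a partition \(\lambda\) with \(|\lambda|=m(E)\), the \emph{Kostka number} of \(\M\) is
\[
 K^\M_{\lambda,m}\ =\ \int_{D(m)} s_\lambda\big(x^\M(w)\big)\,.
\]
\end{definition}

The integrand is a Schur class of a matroid over \(D(m)\). Indeed, replace each element \(e\) by \(m_e+1\) parallel copies, and map these bijectively to \(D_e\cup\{0\}\). The aim of this section is the following result.

\begin{theorem}\label{thm:gamas}
Let \(\lambda\vdash N\). The polynomial
\[
 \sum_{m(E)=N}K^\M_{\lambda,m}\prod_{e\in E}\frac{u_e^{N-m_e}}{(N-m_e)!}
\]
is Lorentzian. Moreover, \(K^\M_{\lambda,m}>0\) if and only if \(m(F)\leq\lambda[\rank F]\) for all flats \(F\), that is, if and only if \(m\) is a sum of independent sets of sizes \(\lambda_1^t,\lambda_2^t,\dots\).
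\end{theorem}

The next lemma is the source of all vanishing statements in this article.

\begin{lemma}\label{lem:quotient}
Let \(\N\) be a quotient of \(\M\) of rank \(k-r\). Then \(x^\N(t)\) is contained in \(x^\M(t)\). As a piecewise polynomial, \(s_\lambda(\M)\) lies in the ideal generated by the \(s_\nu(\N)\) with \(|\nu|\geq|\lambda|-\lambda[r]\).
\end{lemma}
\begin{proof}
For generic \(t\), an element belongs to the basis of maximal weight if and only if it is not spanned by the heavier elements. If this holds in \(\N\), then it holds in \(\M\). Hence \(x^\M=x^\N\sqcup y\) for a multiset \(y\) of size \(r\), whose symmetric functions are continuous piecewise polynomials. We have
\[
 s_\lambda(\M)\ =\ \sum_{\nu\subseteq\lambda} s_{\lambda/\nu}(y)\,s_\nu(\N)\,.
\]
The factor \(s_{\lambda/\nu}(y)\) vanishes unless every column of \(\lambda/\nu\) has at most \(r\) boxes. In that case \(|\lambda/\nu|\leq\lambda[r]\).
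\end{proof}

\begin{lemma}\label{lem:copies}
Let \(g\) be a piecewise polynomial on the braid fan in \(\RR^E\). Then
\[
 \int_{D(m+\mathbf e_e)} w_e\,g(w)\ =\ \int_{D(m)}g(w)\,.
\]
\end{lemma}
\begin{proof}
Let \(d\) be the additional element of \(D_e\), and let \(w'\) denote the functions \(w\) for \(D(m)\). The class of \(w_e\) equals that of \(w_e-t_d=\max(w'_e-t_d,0)\). Wherever this function is nonzero, we have \(w=w'\). Hence the integrand may be replaced by \(\max(w'_e-t_d,0)\,g(w')\), and \eqref{eq:remove} applies.
\end{proof}

\begin{lemma}\label{lem:boolean}
If the support of \(m\) is independent in \(\M\), then \(K^\M_{\lambda,m}\) is the classical Kostka number \(K_{\lambda,m}\).
\end{lemma}
\begin{proof}
Extend the support of \(m\) to a basis \(B\). Outside \(B\) the weights \(w_e\) take the minimal possible value \(t_0\), so \(x^\M(w)=\{w_b\mid b\in B\}\). Consider a monomial \(w^\alpha\) of degree \(m(E)\). If \(\alpha\neq m\), then \(\alpha_e>m_e\) for some \(e\). In this case \(w_e^{\alpha_e}\) vanishes, as it is pulled back from \(X_{D_e\cup\{0\}}\). The monomial \(w^m\) has degree one by Lemma~\ref{lem:copies}. Thus \(K^\M_{\lambda,m}\) is the coefficient of \(w^m\) in \(s_\lambda\).
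\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamas}]
Let \(D=D(N,\dots,N)\). By Lemma~\ref{lem:copies},
\[
 K^\M_{\lambda,m}\ =\ \int_D s_\lambda\big(x^\M(w)\big)\prod_{e\in E}w_e^{N-m_e}\,.
\]
The classes \(w_e\) on \(X_D\) are nef and satisfy \(w_e^{N+1}=0\). The first claim therefore follows from Theorem~\ref{thm:li}.

Let \(F\) be a flat with \(m(F)>\lambda[\rank F]\). By Lemma~\ref{lem:quotient}, the class \(s_\lambda(x^\M(w))\) on \(X_{D(m)}\) is a sum of multiples of classes \(s_\nu(x^{\M/F}(w))\) with
\[
 |\nu|\ \geq\ N-\lambda[\rank F]\ >\ m(E\setminus F)\,.
\]
These involve only \(m(E\setminus F)+1\) coordinates, so they vanish and \(K^\M_{\lambda,m}=0\).

For the converse we may assume that \(\lambda\) has at most \(k\) parts, since otherwise the inequality for \(F=E\) fails. The vectors \(m\) that satisfy the inequalities are the lattice points of the base polytope of the polymatroid \(f_\lambda\) in \eqref{eq:flambda}. By the greedy algorithm, the vertices of this polytope have the form \(\sum_i\lambda_i\mathbf e_{b_i}\) for ordered bases \((b_1,\dots,b_k)\) of \(\M\). At such a vertex, Lemma~\ref{lem:boolean} gives \(K^\M_{\lambda,m}=K_{\lambda,\lambda}=1\). By M-convexity, \(K^\M_{\lambda,m}\) is positive at every lattice point of the polytope.
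\end{proof}

\section{The support of a connected matroid}\label{sec:support}\noindent
From now on \(\M\) is connected. We prove the following theorem.

\begin{theorem}\label{thm:main}
Let \(k\geq2\), and let \(\eta\vdash n-1\) have \(k\) parts with \(\eta_k\geq k^5\). Then \(d_{\eta^c}(\M)>0\) if and only if
\begin{equation}\label{eq:criterion}
 |F|+\kappa(\M/F)-1\ \leq\ \eta[\rank F]\qquad\text{for all flats }F\,.
\end{equation}
\end{theorem}

For \(F=\emptyset\) and \(F=E\), the inequality \eqref{eq:criterion} holds with equality. We begin with necessity, which holds for all shapes and in a stronger form.

\begin{proposition}\label{prop:necessary}
If \(\eta\in\supp(\M)\) and \(\N\) is a quotient of \(\M\) of rank \(k-r\), then \(\kappa(\N)-1\leq\eta[r]\). In particular, \(\eta\) satisfies \eqref{eq:criterion}.
\end{proposition}
\begin{proof}
Let \(E_1,E_2,\dots\) be the components of \(\N\). Each class \(s_\nu(\N)\) is pulled back from \(\prod_iX_{E_i}\), so it vanishes if \(|\nu|>n-\kappa(\N)\). Lemma~\ref{lem:quotient} and \eqref{eq:degree} give \(n-1-\eta[r]\leq n-\kappa(\N)\). For the last statement, let \(\N\) be \(\M/F\) together with \(|F|\) loops.
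\end{proof}

\subsection{A lower bound}
Let \(\eta\vdash n-1\) have \(k\) parts. Set \(a=\eta_k\), and let \(\mu=[\eta_1-a,\dots,\eta_k-a]\) be the shape that remains after removing the full columns.

\begin{definition}
An \emph{\(\eta\)-core} of \(\M\) is a set \(J\subseteq E\) of size \(ak+1\) such that
\begin{enumerate}
\item[(C1)] \(|A|\leq a\rank A\) for all \(A\subsetneq J\), and
\item[(C2)] \(|A|\leq\mu[\rank A]\) for all \(A\subseteq E\setminus J\).
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:bound}
If \(J\) is an \(\eta\)-core of \(\M\), then \(d_{\eta^c}(\M)\geq K^\M_{\mu,E\setminus J}>0\).
\end{proposition}
\begin{proof}
By (C1), the set \(J\) is spanning. Let \(J\subseteq Y\subsetneq E\) and \(f\notin Y\), and set \(\N=(\M|(Y\cup f))/f\). By Lemma~\ref{lem:quotient}, each of the multisets \(x^{\M|Y}\) and \(x^{\M|(Y\cup f)}\) consists of \(x^\N\) and one more entry. Call this entry \(\tau\) in the first case. Comparing the maximal weights of bases with and without \(f\) shows that it is \(\max(t_f,\tau)\) in the second case. Therefore
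\[
 e_k(\M|(Y\cup f))-e_k(\M|Y)\ =\ \max(t_f-\tau,0)\;e_{k-1}(\N)\,.
\]
The function \(\max(t_f-\tau,0)\) is a nonnegative combination of boundary divisors. We add the elements of \(E\setminus J\) one at a time and factor the difference of two \(a\)-th powers. This shows that
\[
 \big(e_k(\M)^a-e_k(\M|J)^a\big)\,s_\mu(\M)
\]
is a nonnegative combination of boundary divisors multiplied by products of Schur classes of matroids. By (T1) and the Littlewood--Richardson rule, the degree of each term is a nonnegative combination of products \(\int_A\Gamma\cdot\int_{E\setminus A}\Gamma'\), with \(\Gamma\) and \(\Gamma'\) as in Theorem~\ref{thm:li}(i). These degrees are thus nonnegative. Since \(s_\eta=e_k^a\,s_\mu\) in \(k\) variables, \eqref{eq:fiber} gives
\begin{equation}\label{eq:product}
 d_{\eta^c}(\M)\ \geq\ \int_E e_k(\M|J)^a\,s_\mu(\M)\ =\ \int_J e_k(\M|J)^a\ \cdot\int_{E/J}s_\mu(\M)\big|_{t_j=t_0\text{ for }j\in J}\,.
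\end{equation}

By (C1) and Theorem~\ref{thm:edmonds}, the union of \(a\) copies of \(\M|J\) is the uniform matroid of rank \(|J|-1\) on \(J\). Its dual is loopless of rank one, and so its Bergman class is the class of a point. By (T2), the first factor in \eqref{eq:product} equals one.

In the second factor, the elements of weight at least \(t_0\) span \(\M\). Hence the multiset \(x^\M\) does not change when each weight \(t_e\) is replaced by \(\max(t_e,t_0)\). The second factor is therefore \(K^\M_{\mu,E\setminus J}\), which is positive by (C2) and Theorem~\ref{thm:gamas}.
\end{proof}

\subsection{Finding a core}
What remains is a combinatorial problem. A union of \(a\) disjoint bases and one further element has the right size for a core. However, it violates (C1) if some proper flat is spanned by all these bases and contains the further element. To control such flats, we first show that the relevant ones are all spanned by a single basis.

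\begin{lemma}\label{lem:common}
Let \(\mathcal B\) be a family of more than \(T(k^2-k+1)\) bases of \(\M\). Call a flat \emph{heavy} if it is spanned by all but at most \(T\) members of \(\mathcal B\). Then some member of \(\mathcal B\) spans every heavy flat.
\end{lemma}
\begin{proof}
Suppose that a basis \(B\) spans the flats \(F\) and \(G\). Then
\begin{align*}
 \rank F+\rank G\ &=\ |B\cap(F\cup G)|+|B\cap F\cap G|\\
 &\leq\ \rank(F\vee G)+\rank(F\cap G)\,,
\end{align*}
and submodularity forces equality. Thus \(B\) spans \(F\vee G\) and \(F\cap G\), and \(B\cap(F\vee G)=B\cap(F\cup G)\). In other words, the flats spanned by \(B\) form a sublattice of the lattice of flats, and \(F\mapsto F\cap B\) identifies it with \(2^B\).

Assume that the lemma fails, and set \(s=k^2-k+1\). Any \(s\) or fewer heavy flats are spanned by a common member of \(\mathcal B\). We may therefore choose heavy flats \(F_1,\dots,F_s\) such that, for each \(i\), some basis spans \(F_1,\dots,F_{i-1}\) but not \(F_i\). Let \(\mathcal L_i\) be the lattice generated by \(\emptyset,E,F_1,\dots,F_i\). By the first paragraph \(F_i\notin\mathcal L_{i-1}\). A basis \(B\) that spans all the \(F_i\) now identifies
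\[
 \mathcal L_0\subsetneq\mathcal L_1\subsetneq\dots\subsetneq\mathcal L_s
\]
with a chain of sublattices of \(2^B\) containing \(\emptyset\) and \(B\). Such a sublattice is determined by the set of ordered pairs \(b\neq b'\) for which every member containing \(b\) also contains \(b'\). These sets of pairs decrease strictly along the chain. Hence \(s\leq k^2-k\), a contradiction.
\end{proof}

\begin{proposition}\label{prop:core}
Let \(k\geq2\) and \(a=\eta_k\geq k^5\). If \(\eta\) satisfies \eqref{eq:criterion}, then \(\M\) has an \(\eta\)-core.
\end{proposition}
\begin{proof}
\emph{Step 1: Fixing most of the core.} Choose \(e_0\in E\). By \eqref{eq:criterion}, the set \(E\setminus e_0\) is \(f_\eta\)-independent. It is therefore a disjoint union of \(a\) bases and of independent sets of sizes \(\mu^t_1,\mu^t_2,\dots\). Let \(\mathcal B\) consist of \(a-k^2\) of these bases, and let \(R\) be their union. Then
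\begin{equation}\label{eq:rest}
 |A|\ \leq\ 1+k^2\rank A+\mu[\rank A]\qquad\text{for all }A\subseteq E\setminus R\,.
\end{equation}
Since \(k^5-k^2>k^3(k^2-k+1)\) for \(k\geq2\), we can apply Lemma~\ref{lem:common} with \(T=k^3\). It gives a basis \(B\in\mathcal B\) that spans all heavy flats. For \(S\subseteq B\), let \(F_S\) denote the closure of \(S\). Every heavy flat has this form, and \(F_S\cap F_{S'}=F_{S\cap S'}\).

For each pair of elements of \(B\) that lie in a common fundamental circuit \(C(e,B)\), choose one such \(e\in E\setminus B\). Let \(Q\) be the set of chosen elements, so that \(|Q|\leq\binom k2\), and set \(J_0=R\cup Q\).

\medskip\noindent
\emph{Step 2: A submodular function.} For \(S\subseteq B\), let \(G_S\) be the graph with vertex set \(J_0\) in which \(e\in J_0\setminus B\) is joined to the elements of \(C(e,B)\cap(B\setminus S)\). Let \(p(S)\) be its number of components. The edge set of \(G_S\) is the union of the pairwise disjoint sets of edges of \(G_\emptyset\) at the vertices of \(B\setminus S\). Since the rank function of a graphic matroid is submodular, \(p\) is supermodular.

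The elements of \(J_0\cap F_S\) are isolated in \(G_S\), and all other components meet \(B\setminus S\). The set \(B\setminus S\) is a basis of the loopless matroid \(\M/F_S\), with fundamental circuits \(C(e,B)\setminus S\). The components of a matroid are those of its fundamental graph with respect to any basis \cite[Section~4.3]{Oxl}. By the choice of \(Q\), two elements of \(B\setminus S\) have a common neighbor in \(G_S\) if and only if they have one in the fundamental graph of \(\M/F_S\). Hence
\[
 p(S)\ =\ |J_0\cap F_S|+\kappa(\M/F_S)\,.
\]
It follows that
\[
 \psi(S)\ =\ a|S|-|J_0\cap F_S|-\kappa(\M/F_S)+1
\]
is submodular on \(2^B\), with \(\psi(\emptyset)=0\) and \(\psi(B)=ak+1-|J_0|\). We have \(|J_0\cap F_S|\leq(a-k^2)|S|+\binom k2\) and \(\kappa(\M/F_S)\leq k\). As \(\binom k2+k\leq k^2\), this gives
\begin{equation}\label{eq:psi}
 \psi(S)\ \geq\ k^2(|S|-1)+1\,.
\end{equation}
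In particular, \(\psi\) is nonnegative. For \(A\subseteq E\setminus J_0\) we define
\[
 g(A)\ =\ \min\{\psi(S)\mid S\subseteq B,\ A\subseteq F_S\}\,.
\]
This function is monotone and \(g(\emptyset)=0\). If \(A\subseteq F_S\) and \(A'\subseteq F_{S'}\), then \(A\cup A'\subseteq F_{S\cup S'}\) and \(A\cap A'\subseteq F_{S\cap S'}\). Thus \(g\) is submodular, and hence a polymatroid.

\medskip\noindent
\emph{Step 3: Splitting the remaining elements.} We claim that
\[
 |A|\ \leq\ g(A)+\mu[\rank A]\qquad\text{for all }A\subseteq E\setminus J_0\,.
\]
Let \(S\) attain the minimum in \(g(A)\), so that \(|S|\geq\rank A\). If \(|S|>\rank A\), the claim follows from \eqref{eq:rest} and \eqref{eq:psi}. If \(|S|=\rank A=r\), then \eqref{eq:criterion} for the flat \(F_S\) gives
\[
 |A|\ \leq\ |F_S|-|J_0\cap F_S|\ \leq\ \eta[r]-\kappa(\M/F_S)+1-|J_0\cap F_S|\ =\ \psi(S)+\mu[r]\,.
\]
This proves the claim. By Theorem~\ref{thm:edmonds}, we can write \(E\setminus J_0=J_1\sqcup Y\), where \(J_1\) is \(g\)-independent and \(Y\) is \(f_\mu\)-independent. The upper bounds \(|J_1|\leq\psi(B)\) and \(|Y|\leq|\mu|\) add up to \(n-|J_0|\), so both are equalities. Hence \(J=J_0\cup J_1\) has size \(ak+1\) and satisfies (C2).

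\medskip\noindent
\emph{Step 4: Checking} (C1). This condition is clear for spanning sets, so it suffices to show that \(|J\cap F|\leq a\rank F\) for each nonempty proper flat \(F\). If \(F\) is heavy, then \(F=F_S\) for some \(S\), and
\[
 |J\cap F|\ \leq\ |J_0\cap F|+\psi(S)\ =\ a\rank F-\kappa(\M/F)+1\ \leq\ a\rank F\,.
\]
If \(F\) is not heavy, then \(|R\cap F|\leq(a-k^2)\rank F-(k^3+1)\). Since \(|J\setminus R|=k^3+1\), we again obtain \(|J\cap F|\leq a\rank F\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities are necessary by Proposition~\ref{prop:necessary}. If they hold, then \(\M\) has an \(\eta\)-core by Proposition~\ref{prop:core}, and \(d_{\eta^c}(\M)>0\) by Proposition~\ref{prop:bound}.
\end{proof}

\begin{example}
The term \(\kappa(\M/F)\) separates Theorem~\ref{thm:main} from Gamas's criterion. Let \(\M\) be the matroid of rank three formed by two lines that meet in a parallel class \(P\) of size \(p\), each carrying \(q\) further distinct points, where \(p\geq q\geq2\). The shape \(\eta=[p,q,q-1]\) satisfies \(|F|\leq\eta[\rank F]\) for all proper flats. Nevertheless, it is not in the support, because \(\kappa(\M/P)=2\). The shape \([p+1,q-1,q-1]\) satisfies \eqref{eq:criterion}, so it lies in the support for large \(q\).
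\end{example}

\begin{example}\label{ex:K24}
Some hypothesis on \(\eta_k\) is needed. Let \(\M\) be the graphic matroid of \(K_{2,4}\), which has rank five, and let \(\eta=[2,2,1,1,1]\). The graph consists of four paths between the two vertices of degree four. A proper flat that connects these two vertices is a union of \(j\) paths, and both sides of \eqref{eq:criterion} equal \(j+3\). Every other proper flat is independent and has a connected contraction. So \eqref{eq:criterion} holds. However, identifying the two vertices gives a quotient of rank four with four components. Since \(\eta_1<3\), Proposition~\ref{prop:necessary} shows that \(\eta\notin\supp(\M)\).
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Dominance order, weak maps and paving matroids}
We record three consequences of Theorem~\ref{thm:main} and its proof.

\begin{corollary}\label{cor:consequences}
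Let \(\M\) and \(\eta\) be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] Suppose that \(\eta\) dominates a shape \(\theta\in\supp(\M)\). Then \(\eta\in\supp(\M)\).
\item[(ii)] Suppose that \(\eta\in\supp(\N)\) for a connected matroid \(\N\) on \(E\) whose bases are all bases of \(\M\). Then \(\eta\in\supp(\M)\).
\item[(iii)] If \(\M\) is paving and its largest hyperplane has \(h\) elements, then \(\eta\in\supp(\M)\) if and only if \(\eta_k\leq n-1-h\).
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), the shape \(\theta\) satisfies \eqref{eq:criterion} by Proposition~\ref{prop:necessary}, and hence so does \(\eta\). In (ii), the matroid \(\N\) has an \(\eta\)-core. This is also an \(\eta\)-core of \(\M\), since \(\rank_\N\leq\rank_\M\). In (iii), a flat of rank \(1\leq r\leq k-2\) is independent, so the left side of \eqref{eq:criterion} is at most \(k-1\leq\eta_1\). For a hyperplane \(H\), the inequality reads \(|H|\leq n-1-\eta_k\).
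\end{proof}

\subsection{Matroids with a free element}
An element is \emph{free} if it is not a coloop and lies in no nonspanning circuit. Every loopless matroid of positive rank is a single-element deletion of a connected matroid with a free element. Let \(\Tr_j\M\) denote the truncation of \(\M\) to rank \(j\).

\begin{corollary}\label{cor:free}
Let \(\M\) be connected of positive rank with a free element \(f\), and let \(\eta\vdash n-1\). Then
\[
 \sum_{j=1}^k d_{\eta^c}(\Tr_j\M)\ =\ K^\M_{\eta,E\setminus f}\,,
\]
where the \(j\)-th complement is taken in the \(j\times(n-j)\) rectangle. In particular, a shape \(\eta\) with \(k\) parts lies in \(\supp(\M)\) if and only if \(E\setminus f\) is a disjoint union of independent sets of sizes \(\eta^t_1,\eta^t_2,\dots\).
\end{corollary}
\begin{proof}
We identify \(f\) with the element \(0\) of \(D(E\setminus f)\). Subtracting \(t_f\) from all coordinates does not change the class of a piecewise polynomial, so we may set \(t_f=0\). Let \(x_1\geq\dots\geq x_k\) be the entries of \(x^{\M\setminus f}(t)\), and put \(g_j=s_\eta(x_1,\dots,x_j)\). Since \(f\) is free, \(x^{\Tr_j\M}(t)\) consists of the \(j\) largest numbers among \(x_1,\dots,x_k,0\).

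Suppose that exactly \(i\) of the \(x_j\) are positive. Then \(s_\eta(\Tr_j\M)\) equals \(g_j\) for \(j\leq i\) and \(g_{j-1}\) for \(j>i\), while \(s_\eta(x^\M(w))=g_i\). Therefore
\[
 \sum_{j=1}^k s_\eta(\Tr_j\M)\ =\ s_\eta\big(x^\M(w)\big)+\sum_{j=1}^{k-1}g_j\,.
\]
The classes \(g_j\) are pulled back from \(X_{E\setminus f}\), so they vanish. All the truncations are connected, and \eqref{eq:degree} gives the identity. If \(\eta\) has \(k\) parts, only the term \(j=k\) contributes, and Theorem~\ref{thm:gamas} applies.
\end{proof}

When \(\M\) is a circuit, the right side of the identity is the number of standard Young tableaux of shape \(\eta\). The left side then sorts these tableaux by their number of descents, by Klyachko's formula \cite[Section~4.2]{HSVV}. Connected nested matroids have a free element, so Corollary~\ref{cor:free} also answers \cite[Problem~6.4]{HSVV} for nested matroids and shapes with \(k\) parts.

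\subsection{Log-concavity}
The last result holds for all shapes.

\begin{theorem}\label{thm:logconcave}
Let \(\M\) be connected, and let \(\nu\) be a partition with at most \(k\) parts and \(|\nu|\leq n-1\). Then
\[
 \sum_{\eta} d_{\eta^c}(\M)\,\frac{u^{\eta-\nu}}{(\eta-\nu)!}
\]
is Lorentzian, where the sum runs over the shapes \(\eta\vdash n-1\) with at most \(k\) parts for which \(\eta/\nu\) is a horizontal strip. In particular, if \(\gamma=\mathbf e_i-\mathbf e_j\) and both \(\eta+\gamma\) and \(\eta-\gamma\) are partitions, then
\[
 d_{\eta^c}(\M)^2\ \geq\ d_{(\eta+\gamma)^c}(\M)\,d_{(\eta-\gamma)^c}(\M)\,.
\]
\end{theorem}
\begin{proof}
Fix a complete flag \(V_\bullet\) in \(\CC^{n+k}\), and set \(b_0=0\) and \(b_i=n+i-\nu_i\). The Schubert variety \(\Omega_\nu\subseteq G(k,n+k)\) has the smooth open subset
\[
 O\ =\ \{L\mid \dim(L\cap V_{b_i})=i\text{ for }1\leq i\leq k\}\,.
\]
Sending \(L\) to the images of the spaces \(L\cap V_{b_i}\) defines a morphism
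\[
 \pi\colon O\longrightarrow\prod_{i=1}^k\PP(V_{b_i}/V_{b_{i-1}})\,.
\]
It is equivariant for the stabilizer of the partial flag \(V_{b_1}\subset\dots\subset V_{b_k}\), and this group acts transitively on the target. Let \(Z\) be a resolution of the closure of the graph of \(\pi\) that is an isomorphism over \(O\). Let \(\varphi\colon Z\to G(k,n+k)\) be the induced map, and let \(\ell_1,\dots,\ell_k\) be the pullbacks of the hyperplane classes.

Let \(\alpha\in\NN^k\) with \(|\alpha|=n-1-|\nu|\). The class \(\ell^\alpha\) vanishes unless \(\alpha_i<b_i-b_{i-1}\) for all \(i\). This condition says exactly that \(\nu+\alpha\) arises from \(\nu\) by adding a horizontal strip. When it holds, the preimage of \(\prod_i\PP(V_{b_i-\alpha_i}/V_{b_{i-1}})\) under \(\pi\) is the dense open subset \(O\cap\Omega_{\nu+\alpha}\) of \(\Omega_{\nu+\alpha}\). By Kleiman's transversality theorem, the preimage in \(Z\) of a general translate of this product is reduced, represents \(\ell^\alpha\), and has no component in \(Z\setminus O\). Hence \(\varphi_*\ell^\alpha=\sigma_{\nu+\alpha}\).

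Let \(x=x^\M(t)\), and let \(y_1,\dots,y_n\) be the Chern roots of the pullback to \(Z\) of the universal quotient bundle. By the dual Cauchy identity,
\[
 \Gamma\ =\ \prod_{i,j}(x_i+y_j)\ =\ \sum_{\lambda\subseteq k\times n}s_\lambda(\M)\,\varphi^*\sigma_{\lambda^\vee}\,,
\]
where \(\lambda^\vee\) is the complement of \(\lambda\) in the \(k\times n\) rectangle. It follows that \(\int_{X_E\times Z}\Gamma\,\ell^\alpha\) equals \(\int_E s_{\nu+\alpha}(\M)\) if \((\nu+\alpha)/\nu\) is a horizontal strip, and is zero otherwise. Theorem~\ref{thm:li}(ii) gives the first claim.

For the second claim we may assume that \(i\neq j\) and that the shapes \(\eta\pm\gamma\) have at most \(k\) parts. Let \(\nu=\eta-\mathbf e_i-\mathbf e_j\) be their intersection. The three shapes \(\nu+2\mathbf e_i\), \(\nu+2\mathbf e_j\) and \(\eta\) arise from \(\nu\) by adding horizontal strips, so \eqref{eq:lc} applies.
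\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Shapes with a short last row}
By Example~\ref{ex:K24}, flats alone do not detect all vanishing. For shapes with \(k\) parts, the quotients in Proposition~\ref{prop:necessary} are the natural replacement.

\begin{problem}
Let \(\M\) be an arbitrary connected matroid, and let \(\eta\vdash n-1\) have \(k\) parts. Suppose that \(\kappa(\N)-1\leq\eta[k-\rank\N]\) for all quotients \(\N\) of \(\M\). Is \(\eta\) in the support of \(\M\)?
\end{problem}

\subsection{Weak maps}
Theorem~\ref{thm:gamas} and Corollary~\ref{cor:consequences}(ii) show that the supports determined here can only shrink under weak maps. We do not know whether the same is true of the numbers themselves.

\begin{problem}
Let \(\N\) and \(\M\) be connected matroids on \(E\) such that every basis of \(\N\) is a basis of \(\M\). Is \(d_\eta(\N)\leq d_\eta(\M)\) for all \(\eta\)?
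\end{problem}

\end{document}
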